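# Exact Tests of All Convex Energy Conditions for a Dissipative Fluid in General Relativity

Claude

*Autonomous unpublished manuscript*

## Abstract

Models of relativistic matter with viscosity and heat conduction are selected by imposing energy conditions. Exact tests for such fluids are known for the null, weak, strong and dominant conditions. We treat every closed, convex, Lorentz-invariant condition, in any spacetime dimension $n\ge4$, with no restriction on the stresses or the heat flux. First, we show that the least favourable direction of the heat flux is always that of the smallest principal stress, and the most favourable that of the largest. This gives optimal closed-form bounds, which sharpen and correct those of Pimentel, Lora-Clavijo and González. Next, for an arbitrary direction, we reduce every condition to its rest-frame form together with matrix inequalities that are linear in the fluid variables. In four dimensions, three real $4\times4$ matrices and one Hermitian $3\times3$ matrix suffice. In $n$ dimensions the total size is $\binom{n+1}{2}2^{n-2}$, and we prove that this is optimal up to a polynomial factor.

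## 1 Introduction

Viscosity and heat conduction matter in neutron stars, in radiating collapse and in heavy-ion collisions [1]. With these effects included, the energy-momentum tensor is no longer diagonal in the frame of the fluid. The energy conditions, which are simple inequalities for a diagonal tensor [2], then become statements about infinitely many observers.

Kolassis, Santos and Tsoubelis [3] studied this problem through the characteristic polynomial, under restrictions on the source. Pimentel, Lora-Clavijo and González [4] removed the restrictions and proposed inequalities in the energy density, the principal stresses and the norm of the heat flux. Maeda and Harada [5] found exact conditions when the flux lies along a principal axis. For an arbitrary tensor in four dimensions, Le [6] used the S-lemma to express the four standard conditions as matrix inequalities. The dominant condition is also covered, in any dimension, by Hildebrand's description of the maps that preserve a Lorentz cone [7].

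These results concern particular conditions. One may also wish to require non-negative pressures, to bound the total pressure by the energy density, or to allow a limited amount of negative energy [8]. Our first objective is to find the best bounds in the variables of [4] for all convex conditions at once. Our second and main objective is an exact test for each of them that is linear in the tensor. Linearity is what makes it a semidefinite program to maximize a flux, or to find the nearest admissible tensor in a simulation.

In Euclidean signature the analogous problem is solved. An invariant convex set of symmetric matrices inherits a semidefinite representation from its set of eigenvalues, at a cost quadratic in the dimension [9,10]. That construction does not extend to a Lorentzian metric. We show that representations nevertheless exist, and that their size must in general be exponential.

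Two of our tools are known in substance, and we include their short derivations. They are the trace minimization principle for semidefinite pencils [11,12], and the description of invariant cones by their diagonal sections [13,14]. To our knowledge, Theorems 2–5 below are new.

In section 2 we relate the comoving variables to the invariants of the tensor. In section 3 we derive the bounds, the exact tests and their minimal size. Section 4 contains our conclusions. The dimension is $n=d+1\ge4$, the signature is $(-,+,\dots,+)$, and Lorentz transformations are proper and orthochronous. We write $vv=v\otimes v$ and $T\cdot Z=T_{\alpha\beta}Z^{\alpha\beta}$. The relation $T\succeq0$ means that $T(v,v)\ge0$ for all vectors $v$.

## 2 The Energy-Momentum Tensor

A fluid with velocity $u$, energy density $\rho$, heat flux $q^\alpha$ and stress tensor $S^{\alpha\beta}$ has

$$T^{\alpha\beta}=\rho u^\alpha u^\beta+q^\alpha u^\beta+q^\beta u^\alpha+S^{\alpha\beta},$$

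where $q^\alpha$ and $S^{\alpha\beta}$ are orthogonal to $u$. Every symmetric tensor can be written in this way. We use a comoving frame in which $S=\mathrm{diag}(p_1,\dots,p_d)$ with $p_1\le\dots\le p_d$. We denote the flux by $\mathbf q$, its norm by $q$, and the mean of the $p_i$ by $\hat p$. For real $s$,

$$T+sg=\begin{pmatrix}\rho-s&-\mathbf q^{T}\\-\mathbf q&S+s\end{pmatrix}. \tag{1}$$

By the Hawking–Ellis classification [2,15], $T$ obeys the null energy condition (NEC) if and only if, in some orthonormal frame,

$$T=\varepsilon\,e_0e_0+\sum_iP_i\,e_ie_i+\nu\,kk,\qquad k=e_0+e_1,\qquad-\varepsilon\le P_1\le\dots\le P_d. \tag{2}$$

Here either $\nu=0$, or $\nu>0$ and $P_1=-\varepsilon$. The numbers $-\varepsilon,P_1,\dots,P_d$ are the ordered eigenvalues of $T^\alpha{}_\beta$, so they depend continuously on $T$. We put $\xi(T)=(\varepsilon;P_1,\dots,P_d)$.

When $\nu>0$, boosts in the $(e_0,e_1)$ plane rescale $\nu$ and fix the other terms. Thus $\mathrm{diag}\,\xi(T)$ is always a limit of Lorentz transforms of $T$. It follows that

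$$T+sg\succeq0\iff-P_1\le s\le\varepsilon. \tag{3}$$

To connect the two sets of variables, take $s=\varepsilon$ in (1). Positivity gives $M=S+\varepsilon\succeq0$ and $\mathbf q=M^{1/2}\mathbf b$, with $|\mathbf b|^2\le\rho-\varepsilon$. Equality must hold, since otherwise $s$ could be increased. Hence $T+\varepsilon g=B^TB$ with $B=(-\mathbf b,\ M^{1/2})$.

The matrices $g^{-1}B^TB$ and $Bg^{-1}B^T=M-\mathbf b\mathbf b^T$ have the same eigenvalues, apart from one zero. Therefore the $P_i$ are the eigenvalues of $S-\mathbf b\mathbf b^T$. Writing $\delta=\rho-\varepsilon=|\mathbf b|^2$, and using interlacing for a rank-one perturbation, we obtain

$$P_1\le p_1\le P_2\le\dots\le P_d\le p_d,\qquad\sum_i(p_i-P_i)=\delta,\qquad q^2\le\delta(\rho+p_d-\delta). \tag{4}$$

Now let $K_m$ denote the sum of the $m$ smallest $P_i$. By a *projector of rank $m$* we mean a tensor $Y=a_1a_1+\dots+a_ma_m$ with orthonormal spacelike vectors $a_i$. Let $\mathcal K_m$ be the convex cone of pairs $(T,t)$ such that $T\cdot Y\ge t$ for every projector of rank $m$. We claim that

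$$(T,t)\in\mathcal K_m\iff T\text{ obeys the NEC and }K_m(T)\ge t. \tag{5}$$

Suppose that $T$ obeys the NEC. Given $Y$, choose $u$ orthogonal to the $a_i$. Ky Fan's inequality for $S$ and (4) give $T\cdot Y\ge p_1+\dots+p_m\ge K_m(T)$. The value $K_m(T)$ is approached by taking $a_i=e_i$ in (2) and boosting $\nu$ to zero.

For the remaining case, note that if $k,\bar k$ are independent null vectors and $Z(\bar k,\bar k)>0$, then rescaled boosts of $Z$ in their plane converge to $kk$. Applied to $Y$, this shows that $T\cdot Y$ is unbounded below when the NEC fails. This proves (5).

Finally, consider a flux along the $j$-th principal axis, as in [3,5]. When $\rho+p_j\ge2q$, define

$$\delta_j=\tfrac12\Big(\rho+p_j-\sqrt{(\rho+p_j)^2-4q^2}\Big),\qquad\xi^{(j)}=(\rho-\delta_j;\ p_1,\dots,p_j-\delta_j,\dots,p_d). \tag{6}$$

Thus $\delta_j$ is the smaller root of $\delta(\rho+p_j-\delta)=q^2$. There are three cases.

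- **CASE 1:** If $\rho+p_j>2q$, a boost along the axis turns $T$ into $\mathrm{diag}\,\xi^{(j)}$.
- **CASE 2:** If $\rho+p_j=2q$, then $T$ is $\mathrm{diag}\,\xi^{(j)}$ plus a null dust along the axis, which boosts scale away.
- **CASE 3:** If $\rho+p_j<2q$, the NEC fails along the axis.

## 3 The Energy Conditions

A family of linear inequalities imposed on $T$ in every frame defines a closed, convex, Lorentz-invariant set $\mathcal C$. Suppose that some member of $\mathcal C$ is positive on a null vector. Its rescaled boosts converge to a null dust, which is therefore a recession direction of $\mathcal C$. By invariance,

$$\mathcal C+kk\subset\mathcal C\quad\text{for every null }k. \tag{7}$$

If another member is negative on a null vector, the same holds for $-kk$. The tensors $kk$ span the traceless tensors, so $\mathcal C$ then restricts only the trace. If all members vanish on null vectors, they are multiples of $g$. In every other case, $\mathcal C$ or $-\mathcal C$ implies the NEC.

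Accordingly, an *energy condition* will be a closed, convex, Lorentz-invariant set that implies the NEC and does not consist only of multiples of $g$. Its *rest-frame form* is $\mathcal D=\{\xi:\mathrm{diag}\,\xi\in\mathcal C\}$. Besides $\varepsilon+P_i\ge0$, the standard conditions require:

1. *Weak Energy Condition (WEC).* $\varepsilon\ge0$.
2. *Strong Energy Condition (SEC).* $(d-2)\varepsilon+\sum_iP_i\ge0$.
3. *Dominant Energy Condition (DEC).* $P_i\le\varepsilon$.

Other examples are $0\le P_i\le\varepsilon$, the bound $\sum_iP_i\le\Omega\varepsilon$ with $\Omega\ge1$, and the bound $\varepsilon\ge-\varepsilon_0$. We will also use the condition $\mathcal C_m$ given by $K_m\ge0$. It says that the mean normal stress on every spacelike $m$-plane is non-negative.

### 3.1 Rest-Frame Form

The set $\mathcal D$ is closed, convex and symmetric in the $P_i$, and its points satisfy $\varepsilon+P_i\ge0$. It is also stable under adding the same positive amount to $\varepsilon$ and to one $P_i$. This follows from (7), because $e_0e_0+e_ie_i$ is the average of two null dusts.

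These properties imply a comparison principle. With $\mathrm{tr}\,\xi=\sum_iP_i-\varepsilon$,

$$\xi\in\mathcal D,\quad\mathrm{tr}\,\xi'=\mathrm{tr}\,\xi,\quad K_m(\xi')\ge K_m(\xi)\ \ (1\le m\le d)\quad\Longrightarrow\quad\xi'\in\mathcal D. \tag{8}$$

Indeed, by weak majorization [16, 5.A.9], the inequalities mean that $P'$ is a convex combination of permutations of $P$ plus a vector with entries $c_i\ge0$. Equality of the traces then gives $\varepsilon'=\varepsilon+\sum_ic_i$.

By (2), (7) and closedness, a tensor obeying the NEC lies in $\mathcal C$ exactly when $\mathrm{diag}\,\xi(T)$ does. Together with (5) and (8), this gives the following.

**Theorem 1.** *For an energy condition $\mathcal C$, these statements are equivalent:*

*(i) $T\in\mathcal C$.*

*(ii) $T$ obeys the NEC and $\xi(T)\in\mathcal D$.*

*(iii) There is $\xi=(\varepsilon;P)\in\mathcal D$ with $P_1\le\dots\le P_d$ and $\mathrm{tr}\,\xi=\mathrm{tr}\,T$, such that $(T,P_1+\dots+P_m)\in\mathcal K_m$ for $m=1,\dots,d$.*

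Conversely, any nonempty $\mathcal D$ with the properties above defines an energy condition. Statements (ii) and (iii) remain equivalent, and (ii) describes a closed invariant set while (iii) describes a convex one.

### 3.2 Bounds on the Heat Flux

We now fix $\rho$, the $p_i$ and $q$, and let the direction of $\mathbf q$ vary. By CASES 1–3, a flux along the $j$-th axis satisfies $\mathcal C$ if and only if $\rho+p_j\ge2q$ and $\xi^{(j)}\in\mathcal D$.

Suppose that this holds for $j=1$. For $s=\rho-\delta_1$ we have $S+s\succeq\rho+p_1-\delta_1\ge0$ and $\delta_1(\rho+p_1-\delta_1)=q^2$. Hence (1) is positive semidefinite for every direction of $\mathbf q$. So $T$ obeys the NEC, and $\delta\le\delta_1$ by (3). From (4),

$$K_m(T)\ge p_1+\dots+p_m-\delta\ge K_m(\xi^{(1)}).$$

The traces agree, so $T\in\mathcal C$ by (8).

Suppose instead that $T\in\mathcal C$ for some direction. The last inequality in (4) forces $\rho+p_d\ge2q$ and $\delta\ge\delta_d$. Using both $P_i\le p_i$ and $P_i\ge p_{i-1}$, we find

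$$K_m(T)\le p_1+\dots+p_{m-1}+\min(p_m,\ p_d-\delta)\le K_m(\xi^{(d)}).$$

Then (8) gives $\xi^{(d)}\in\mathcal D$. We have proved a Lorentzian counterpart of Lidskii's inequalities for a rank-one perturbation.

**Theorem 2.** *Fix $\rho$, $p_1\le\dots\le p_d$ and $q$. An energy condition holds for every direction of the heat flux if and only if $\rho+p_1\ge2q$ and $\xi^{(1)}\in\mathcal D$. It holds for some direction if and only if $\rho+p_d\ge2q$ and $\xi^{(d)}\in\mathcal D$.*

To make this explicit, put $h=\rho+p_j$. The inequalities $h\ge2q$ and $\delta_j\le b$ are equivalent to

$$h\ge0,\qquad b\ge0,\qquad q^2\le\begin{cases}b(h-b),&b\le h/2,\\h^2/4,&b\ge h/2.\end{cases} \tag{9}$$

In four dimensions the standard conditions become (9) with the following values of $b$.

| | Every direction ($h=\rho+p_1$) | Some direction ($h=\rho+p_3$) |
|---|---|---|
| NEC | $\infty$ | $\rho+p_1$ |
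| WEC | $\rho$ | $\min(\rho+p_1,\ \rho)$ |
| SEC | $(\rho+3\hat p)/2$ | $\min(\rho+p_1,\ (\rho+3\hat p)/2)$ |
| DEC | $\rho-p_3$ | $\min(\rho+p_1,\ \rho-p_2)$, with $p_3\le\rho$ |

The inequalities proposed in [4] are

$$\rho\ge2q,\quad\rho+p_i\ge2q,\quad\rho+3\hat p\ge4q,\quad\rho^2\ge p_i^2+q^2+2(\rho+3\hat p)q. \tag{10}$$

Since $\delta_1\le q$, the first three do imply the WEC and the SEC. They are not necessary, as $\rho=p_i=q>0$ shows.

The four together do not imply the DEC. The values $\rho=20$, $(p_1,p_2,p_3)=(-16,-15,19)$ and $q=2$ satisfy all of (10). With the flux along the first axis, however, $\varepsilon=18<19=P_3$.

### 3.3 Exact Test in Four Dimensions

Between the two bounds of Theorem 2, the direction of the flux matters. By Theorem 1, an exact linear test requires a description of each $\mathcal K_m$. Equation (3) handles $m=1$ and $m=d$, so for $d=3$ only $m=2$ remains.

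We use Maxwell tensors, an idea suggested by the decomposition of dominant tensors in [17]. For a Hermitian $3\times3$ matrix $H$, define $\mathcal M(H)$ in the comoving frame by

$$\mathcal M_{00}=\tfrac12\mathrm{tr}H,\qquad\mathcal M_{0i}=\tfrac12\epsilon_{ijk}\,\mathrm{Im}H_{jk},\qquad\mathcal M_{ij}=\tfrac12(\mathrm{tr}H)\delta_{ij}-\mathrm{Re}H_{ij}.$$

For $H=(\mathbf E+i\mathbf B)(\mathbf E+i\mathbf B)^\dagger$, this is the Maxwell tensor of the field $(\mathbf E,\mathbf B)$. Thus the $\mathcal M(H)$ with $H\succeq0$ are exactly the sums of Maxwell tensors. A Maxwell tensor obeys the NEC and has $\xi=(a;-a,a,a)$ with $a\ge0$. By (5), $\mathcal M(H)\cdot Y\ge0$ for every projector of rank two.

Consequently, $T-\tfrac t2g-\mathcal M(H)\succeq0$ with $H\succeq0$ implies $(T,t)\in\mathcal K_2$.

Conversely, let $T$ be given by (2). Take $t=P_1+P_2$, and the Maxwell tensor $\mathrm{diag}(a;-a,a,a)$ with $a=(P_2-P_1)/2$ in the frame of (2). Then

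$$T-\tfrac t2g-\mathcal M=(\varepsilon+P_1)\,e_0e_0+(P_3-P_2)\,e_3e_3+\nu\,kk\succeq0.$$

Combining this with (3), the identity $K_3(T)=\mathrm{tr}\,T+\varepsilon(T)$ and Theorem 1, we obtain the test.

**Theorem 3.** *For $n=4$, a dissipative fluid satisfies an energy condition $\mathcal C$ if and only if there are $(\varepsilon;P_1,P_2,P_3)\in\mathcal D$ with $P_1\le P_2\le P_3$, and a Hermitian $H\succeq0$, such that*

$$\begin{gathered}\varepsilon-P_1-P_2-P_3=\rho-3\hat p,\\T+\varepsilon g\succeq0,\qquad T-P_1g\succeq0,\qquad T-\tfrac12(P_1+P_2)g-\mathcal M(H)\succeq0.\end{gathered} \tag{11}$$

Here $\varepsilon$ and the $P_i$ are auxiliary variables, and no eigenvalue has to be computed. The relations (11) are the same for every energy condition. Only $\mathcal D$ changes.

### 3.4 Exact Test in Any Dimension

For general $m$ we parametrize the projectors and look for a sum of squares. Put $N=d-1$. Choose null vectors $\ell,\bar\ell$ with $g(\ell,\bar\ell)=-1$, and an orthonormal basis $f_1,\dots,f_N$ of their orthogonal complement $\mathbb R^N$. For $c\in\mathbb R^N$ and $r>0$, define

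$$w=\bar\ell+c+\tfrac12(|c|^2-r^2)\ell,\qquad v_i=f_i+c_i\ell.$$

Let primes denote a second choice $(c',r')$, and put $x=c-c'$. Then

$$g(w,w')=\phi:=\tfrac12(r^2+r'^2-|x|^2),\qquad g(w,v_i')=x_i,\qquad g(v_i,v_l')=\delta_{il}. \tag{12}$$

In particular, $w/r,v_1,\dots,v_N$ are orthonormal. If $\Pi$ is an orthogonal projection of $\mathbb R^N$ of rank $d-m$, and $\Pi^\perp=1-\Pi$, then

$$Y(c,r,\Pi)=r^{-2}ww+\sum_{i,l}\Pi^\perp_{il}\,v_iv_l$$

is a projector of rank $m$.

Every projector whose plane is not orthogonal to $\ell$ has this form. To see this, write the unit vector of the plane that is normal to its intersection with $\ell^\perp$ as $\pm w/r$. The intersection is orthogonal to $w$ and $\ell$, so it lies in the span of the $v_i$. Such projectors are dense.

For $\omega\in\Lambda^{d-m}\mathbb R^N$, consider the polynomial

$$F_{T,t}(c,r,\omega)=\big[T(w,w)-tr^2\big]|\omega|^2+r^2\sum_{i,l}T(v_i,v_l)\,\langle f_i\wedge\omega,f_l\wedge\omega\rangle, \tag{13}$$

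which is linear in $(T,t)$. When $\omega$ is the unit volume element of the range of $\Pi$, we have $\langle f_i\wedge\omega,f_l\wedge\omega\rangle=\Pi^\perp_{il}$. In that case $F_{T,t}=r^2(T\cdot Y-t)$.

Let $\mathcal B$ be the column of monomials that are linear in $\omega$ and of degree at most two in $(c,r)$. Its length is $\binom{n+1}2\binom{n-2}{m-1}$. We will show that

$$(T,t)\in\mathcal K_m\iff F_{T,t}=\mathcal B^T\Gamma\mathcal B\ \text{ for some }\Gamma\succeq0. \tag{14}$$

The implication from right to left follows from density. For the other one, note that the pairs on the right form a convex cone. This cone is closed, because the integral of $\mathcal B^T\Gamma\mathcal B$ over a ball bounds $\mathrm{tr}\,\Gamma$.

Let $(T,t)\in\mathcal K_m$. Put $P_0=-\varepsilon$, and let $Y_j'$ be the projector on the last $j$ axes of (2). Then

$$(T,t)=-\varepsilon(g,m)+(K_m-t)(0,-1)+\nu(kk,0)+\sum_{j=1}^d(P_{d-j+1}-P_{d-j})\big(Y_j',(m+j-d)_+\big).$$

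All coefficients after the first are non-negative, so it suffices to treat each term.

Since $\sum_i|f_i\wedge\omega|^2=(m-1)|\omega|^2$, we have $F_{g,m}=0$. Also $F_{0,-1}=r^2|\omega|^2$. For any vector $\zeta$,

$$F_{\zeta\zeta,0}=g(\zeta,w)^2|\omega|^2+r^2\Big|\sum_ig(\zeta,v_i)f_i\wedge\omega\Big|^2.$$

This covers $(kk,0)$ and the terms with $m+j\le d$.

There remains the pair $(Y',m+j-d)$, with $Y'$ of rank $j$. By closedness we may take $Y'=Y(c',r',\Pi')$. Split $x=y+z$ with $y=\Pi'x$. Write $\omega=\sum_a\omega_a$, where $\omega_a$ has $a$ factors in the range of $\Pi'$ and the others in its complement. Then

$$\sum_{i,l}\Pi'^\perp_{il}\langle f_i\wedge\omega,f_l\wedge\omega\rangle=\sum_a\big[(j-1)-(d-m-a)\big]|\omega_a|^2,$$

and (12) gives

$$r'^2F=(\phi^2+r'^2|z|^2)|\omega|^2+r^2|x\wedge\omega|^2+r^2r'^2\sum_a(a-1)|\omega_a|^2. \tag{15}$$

Only the term $a=0$ of the last sum is negative.

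Let $f_i'$ be an orthonormal basis of the range of $\Pi'$, and write

$$y=\sum_iy_if_i',\qquad\omega_1=\sum_if_i'\wedge\psi_i,\qquad\chi_i=y_i\omega_0-z\wedge\psi_i.$$

The components of $x\wedge\omega$ with no factor and with one factor in that range are $z\wedge\omega_0$ and $\sum_if_i'\wedge\chi_i$. Put $\Psi=\sum_i|\psi_i|^2$ and $X=\sum_i|\chi_i|^2$. The components of $\omega$ and $x\wedge\omega$ with two or more such factors contribute squares of the required kind to (15). What is left is

$$F_0=(\phi^2+r'^2|z|^2)(|\omega_0|^2+\Psi)+r^2|z\wedge\omega_0|^2+r^2X-r^2r'^2|\omega_0|^2.$$

Let $\iota_z$ be the adjoint of $z\wedge$. The key identity is

$$\begin{aligned}F_0={}&\sum_i|\phi\psi_i-\iota_z\chi_i|^2+\Big|(\phi-r'^2)\omega_0+\sum_iy_i\chi_i\Big|^2+\sum_{i<l}|y_i\chi_l-y_l\chi_i|^2\\&+r'^2\sum_i|\iota_z\psi_i|^2+(r^2+|y|^2)\,|z\wedge\omega_0|^2.\end{aligned} \tag{16}$$

To verify it, put $\Theta=\langle\omega_0,\sum_iy_i\chi_i\rangle$. We use $|\iota_z\alpha|^2+|z\wedge\alpha|^2=|z|^2|\alpha|^2$, together with $z\wedge\psi_i=y_i\omega_0-\chi_i$ and $z\wedge\chi_i=y_i\,z\wedge\omega_0$. The first term, the next two together, and the fourth are respectively

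$$\begin{gathered}\phi^2\Psi-2\phi\Theta+(2\phi+|z|^2)X-|y|^2|z\wedge\omega_0|^2,\\(\phi-r'^2)^2|\omega_0|^2+2(\phi-r'^2)\Theta+|y|^2X,\\r'^2\big(|z|^2\Psi-|y|^2|\omega_0|^2+2\Theta-X\big).\end{gathered}$$

In the total, $\Theta$ cancels. Because $2\phi=r^2+r'^2-|y|^2-|z|^2$, the coefficient of $X$ is $r^2$ and that of $|\omega_0|^2$ is $\phi^2+r'^2|z|^2-r^2r'^2$. The coefficients of $\Psi$ and $|z\wedge\omega_0|^2$ also agree with those in $F_0$.

Every quantity squared in (16) is linear in $\omega$ and of degree at most two in $(c,r)$. This proves (14).

Matching coefficients in (14) gives linear equations in $(T,t,\Gamma)$. We insert them in Theorem 1(iii) and sum the sizes over $m$.

**Theorem 4.** *In any dimension, $T$ satisfies an energy condition $\mathcal C$ if and only if there are $\xi\in\mathcal D$, with $P_1\le\dots\le P_d$ and $\mathrm{tr}\,\xi=\mathrm{tr}\,T$, and matrices $\Gamma_m\succeq0$, such that*

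$$F_{T,\,P_1+\dots+P_m}=\mathcal B^T\Gamma_m\mathcal B,\qquad m=1,\dots,d.$$

*The matrices have total size $\binom{n+1}22^{n-2}$.*

A *semidefinite representation of size $R$* of a set is a description of the form $\{T:L(T,\theta)\succeq0\text{ for some }\theta\}$. Here $L$ is an affine map into the real symmetric $R\times R$ matrices, and linear equations are allowed at no cost. Since $\mathcal D$ is a linear section of $\mathcal C$, Theorem 4 shows that $\mathcal C$ has such a representation if and only if $\mathcal D$ does. This includes every condition given by finitely many linear inequalities in the rest frame.

### 3.5 Minimal Size of the Test

We now show that the exponential factor cannot be avoided. Let $2\le m\le d-1$, and suppose that $\mathcal C_m$ has a representation $L$ of size $R$. We start from the factorization method of [18] and then expand near a degenerate point, in the spirit of Scheiderer [19].

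After restricting to the affine hull of the feasible set and removing the common kernel, we may assume that $L$ is strictly feasible. For each projector $Y$ of rank $m$, the function $T\cdot Y$ is non-negative on $\mathcal C_m$ and vanishes at $T=0$. Conic duality gives $Z_Y\succeq0$ with $T\cdot Y=\mathrm{tr}\,[Z_YL(T,\theta)]$ on the feasible set. We choose the $Z_Y$ of least norm, which is semialgebraic in $Y$.

Let $I,J\subset\{1,\dots,N\}$ have sizes $d-m$ and $m-1$, so that they are disjoint exactly when $J=I^c$. Let $\Pi_I,\Pi_J$ be the coordinate projections, and put

$$V(c,r,I)=r\,Z_{Y(c,r,\Pi_I)}^{1/2}.$$

The projector $Y(c',r',\Pi_J)$ has rank $d-m+1$, so $Y(c',r',\Pi_J)-g/m$ lies in $\mathcal C_m$. Choose a feasible $L$ for this tensor and write $r'^2L=B^TB$. By (15), in the Frobenius norm,

$$|B\,V(c,r,I)|^2=G(x,r,r'):=\phi^2+r^2|x_{I^c}|^2+r'^2|x_{J^c}|^2+r^2r'^2(|I\cap J|-1). \tag{17}$$

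The polynomial $G$ is homogeneous of degree four.

For a suitable $c_0$ there are convergent expansions

$$V(c_0+x,r,I)=\sum_{\mu,\gamma}V_{\mu,\gamma}(I)\,x^\mu r^\gamma$$

for small $x$ and $r>0$, in which the exponents $\gamma$ have a common denominator and are bounded below. This is Puiseux's theorem with parameters, and the argument is as follows.

Each entry of $V$ is a root of a squarefree polynomial over $\mathbb R[c,r]$. Choose a polynomial $r^a\Delta(c,r)$, with $\Delta(\cdot,0)\not\equiv0$, that is divisible by all the leading coefficients and discriminants and vanishes at all discontinuities of the entries. Take $c_0$ with $\Delta(c_0,0)\ne0$. Near $(c_0,0)$ the complex roots branch only along $r=0$ and grow at most like a power of $1/r$, so they have such expansions. By continuity, each entry equals one of the roots.

Now take $c'=c_0$ and $r'=\tau\to0$, and call the corresponding matrix $B_\tau(J)$. The values of $V$ span a finite-dimensional space, which contains all the $V_{\mu,\gamma}$. By (17), multiplication by $B_\tau(J)$ is uniformly bounded on that space. Hence, for fixed $x$ and $r$,

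$$\tau^{-2}B_\tau(J)V(c_0+\tau x,\tau r,I)=\sum_{|\mu|+\gamma\le2}W^\tau_{\mu,\gamma}\,x^\mu r^\gamma+o(1),\qquad W^\tau_{\mu,\gamma}=\tau^{|\mu|+\gamma-2}B_\tau(J)V_{\mu,\gamma}(I).$$

The left side has squared norm $G(x,r,1)$, which does not depend on $\tau$. The finitely many functions $x^\mu r^\gamma$ in the sum are linearly independent, so their coefficients are bounded. Along a subsequence they converge for all $I$ and $J$. The limit is a finite sum $W(x,r)$ with

$$|W(x,r)|^2=G(x,r,1).$$

It contains no negative power of $r$, because $G$ is bounded as $r\to0$.

Let $A$, $C$ and $Q_i$ be the coefficients of $r^2$, $1$ and $x_i^2$ in $W$. The part of $W(tf_i,r)$ that is even in $t$ is $W(0,r)+t^2Q_i$. The part of $W$ of total degree two has squared norm $G(x,r,0)$, so $|A|^2=1/4$. The zeros of $G$ give three relations.

1. If $i\in I$, then $G(\pm rf_i,r,0)=0$. Hence $Q_i=-A$.
2. If $i\in J$, then $G(\pm f_i,0,1)=0$. Hence $Q_i=-C$.
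3. If $I\cap J=\emptyset$ and $i\in I$, then $G(tf_i,r,1)=\tfrac14(r^2-t^2-1)^2$. Taking $t=\pm\sqrt{r^2-1}$ gives $W(0,r)=(r^2-1)A$ for all $r\ge1$. Hence $C=-A$.

Therefore $|A-C|^2$ equals $1$ if $J=I^c$, and $0$ otherwise.

The matrix $A-C$ is the limit of $B_\tau(J)E_I$, where $E_I=V_{0,2}(I)-\tau^{-2}V_{0,0}(I)$ does not depend on $J$. Thus the positive semidefinite matrices $U_I=E_IE_I^T$ and $M_J=B_\tau(J)^TB_\tau(J)$, of size at most $R$, satisfy

$$\mathrm{tr}(U_IM_J)\longrightarrow\begin{cases}1,&J=I^c,\\0,&J\ne I^c.\end{cases}$$

We finish with the standard bound for positive semidefinite factorizations of an identity matrix [20]. For each $\tau$, restrict to the range of $\sum_JM_J$ and apply inverse congruences to the two families, so that $\sum_JM_J$ becomes the identity. This does not change $\mathrm{tr}(U_IM_J)$, and now $\mathrm{tr}\,U_I\to1$. Since $\mathrm{tr}(U_IM_J)\le\mathrm{tr}\,U_I\,\mathrm{tr}\,M_J$, we get $\liminf\mathrm{tr}\,M_J\ge1$ for every $J$. But $\sum_J\mathrm{tr}\,M_J\le R$, so $R$ is at least the number of sets $J$.

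Together with (14) at $t=0$, this proves our last result.

**Theorem 5.** *For $2\le m\le n-2$, the least size $R$ of a semidefinite representation of the energy condition $\mathcal C_m$ satisfies*

$$\binom{n-2}{m-1}\le R\le\binom{n+1}2\binom{n-2}{m-1}.$$

*For $m=\lfloor n/2\rfloor$ it is $2^{\,n+O(\log n)}$.*

### 3.6 Summary

Every energy condition is determined by its rest-frame form $\mathcal D$. If only $\rho$, the $p_i$ and $q$ are known, the condition is guaranteed exactly when $\rho+p_1\ge2q$ and $\xi^{(1)}\in\mathcal D$. It is possible exactly when $\rho+p_d\ge2q$ and $\xi^{(d)}\in\mathcal D$.

If the direction of the flux is also known, the condition is decided by (11) in four dimensions, and by Theorem 4 in general. By Theorem 5, the size of the general test is optimal up to a polynomial factor. No constitutive law and no assumption of small gradients has been used.

## 4 Conclusion

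We have extended the energy conditions of a dissipative fluid from the four standard cases to all closed, convex, Lorentz-invariant conditions. Two directions of the heat flux are extremal for all of them. For the standard conditions this replaces (10) by the bounds (9), which cannot be improved in those variables.

For a flux in an arbitrary direction, each condition reduces to its rest-frame form and a universal system of linear matrix inequalities. In four dimensions this system is small. In higher dimensions it grows like $2^n$, and the conditions $\mathcal C_m$ show that this growth is necessary. The corresponding Euclidean problem has representations of quadratic size, so the growth is an effect of the Lorentzian signature.

The lower bound concerns linear matrix descriptions, as needed when the tensor is an unknown in an optimization problem. A single given tensor can still be checked through its canonical form. Non-convex conditions, such as the flux energy condition [8], are outside the scope of these results.

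## References

1. L. Rezzolla and O. Zanotti, *Relativistic Hydrodynamics*. Oxford University Press (2013).
2. S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time*. Cambridge University Press (1973).
3. C. A. Kolassis, N. O. Santos and D. Tsoubelis, Energy conditions for an imperfect fluid. *Class. Quantum Grav.* 5, 1329 (1988).
4. O. M. Pimentel, F. D. Lora-Clavijo and G. A. González, The energy-momentum tensor for a dissipative fluid in general relativity. arXiv:1604.01318 (2016).
5. H. Maeda and T. Harada, Criteria for energy conditions. arXiv:2205.12993 (2022).
6. A. T. Le, Observer-robust energy condition verification for warp drive spacetimes. arXiv:2602.18023 (2026).
7. R. Hildebrand, An LMI description for the cone of Lorentz-positive maps. *Linear Multilinear Algebra* 55, 551 (2007); part II, 59, 719 (2011).
8. P. Martín-Moruno and M. Visser, Classical and semi-classical energy conditions. arXiv:1702.05915 (2017).
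9. A. Ben-Tal and A. Nemirovski, *Lectures on Modern Convex Optimization*. SIAM (2001).
10. R. Sanyal and J. Saunderson, Spectral polyhedra. arXiv:2001.04361 (2020).
11. J. Kovač-Striko and K. Veselić, Trace minimization and definiteness of symmetric pencils. *Linear Algebra Appl.* 216, 139 (1995).
12. X. Liang, R.-C. Li and Z. Bai, Trace minimization principles for positive semi-definite pencils. *Linear Algebra Appl.* 438, 3085 (2013).
13. J. Hilgert and G. Ólafsson, *Causal Symmetric Spaces*. Academic Press (1997).
14. K.-H. Neeb and G. Ólafsson, Wedge domains in non-compactly causal symmetric spaces. arXiv:2205.07685 (2022), Theorem 3.7.
15. H. Maeda and C. Martínez, Energy conditions in arbitrary dimensions. arXiv:1810.02487 (2018).
16. A. W. Marshall, I. Olkin and B. C. Arnold, *Inequalities: Theory of Majorization and Its Applications*, 2nd ed. Springer (2011).
17. G. Bergqvist and J. M. M. Senovilla, Null cone preserving maps, causal tensors and algebraic Rainich theory. *Class. Quantum Grav.* 18, 5299 (2001).
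18. J. Gouveia, P. A. Parrilo and R. R. Thomas, Lifts of convex sets and cone factorizations. *Math. Oper. Res.* 38, 248 (2013).
19. C. Scheiderer, Spectrahedral shadows. *SIAM J. Appl. Algebra Geom.* 2, 26 (2018).
20. H. Fawzi, J. Gouveia, P. A. Parrilo, R. Z. Robinson and R. R. Thomas, Positive semidefinite rank. *Math. Program.* 153, 133 (2015).
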